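\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hil}{{\mathcal H}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Lid}{{\mathfrak L}}
\newcommand{\Did}{{\mathfrak D}}
\newcommand{\norm}[1]{\|#1\|}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title{Haar weights on locally classical C$^*$-bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The structure and duality theorems of Masuda, Nakagami and Woronowicz take the Haar weight and the antipode as axioms. We construct both for every proper C$^*$-bialgebra with cancellation and faithful translations whose left and right quotients by some compact quasi-subgroup are classical near the base point. The existence theorems for locally compact groups, for reduced compact quantum groups and for discrete quantum groups are special cases.
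\end{abstract}
\maketitle

\section{Introduction}

In \cite{MNW} a quantum group is a proper C$^*$-bialgebra with the cancellation property that carries two further objects. One is an antipode with a polar decomposition. The other is a strictly faithful Haar weight, tied to the antipode by strong invariance. From these data Masuda, Nakagami and Woronowicz derive uniqueness, the modular theory and duality. They regard their axioms as provisional, and ask for a system in which the axioms are elementary facts about groups and the Haar weight is constructed. The definition of Kustermans and Vaes \cite{KV1,KV2} (see also \cite{VD5}) dispenses with the antipode, but postulates two weights.

The basic existence theorems concern three separate situations. Locally compact groups are treated by the covering argument of Haar and Weil \cite{Weil}. Compact quantum groups are treated by averaging \cite{W,VD1}. Discrete quantum groups are treated through the support of the counit \cite{ER,VD2,VD3}. For other quantum groups the weight is usually found by computation in a given family, as in \cite{VD4,DJM}.

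We prove one theorem that covers the three situations and their mixtures. No weight, trace, counit, antipode or multiplicative unitary is assumed. In their place we use two conditions. The first says that translations are faithful; for a semigroup $S$ this means that $Sy$ and $yS$ are dense. The second says that, modulo a compact quasi-subgroup, the base point has a classical neighbourhood. The base point need not be isolated, and nothing is required far from it. The first condition is necessary. The second is not, and we have not been able to remove it (see Remark \ref{open}).

The closest earlier work is Van Daele's paper \cite{VD3}, which starts from a C$^*$-bialgebra with an isolated identity. The use of a cone of translates in Section \ref{s5} comes from there. Section \ref{s4} adapts Weil's covering numbers, as Spector \cite{Sp} did for hypergroups. The triple integral in Section \ref{s6} is modelled on the way left and right weights are combined in \cite{KV1}. The theorem of Kustermans and Vaes supplies the antipode at the end.

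The paper is organized as follows. Section \ref{s2} contains the definitions and the main theorem, and Section \ref{s3} introduces the homogeneous spaces. In Section \ref{s4} we construct a measure near the base point. In Section \ref{s5} we extend it to a weight, in a way that involves many choices. Section \ref{s6} shows that the choices do not matter on a dense left ideal, and this yields invariance. Section \ref{s7} establishes strict faithfulness and completes the proof. Two lemmas on weights are placed in the Appendix.

\section{Basic definitions and axioms}\label{s2}

Throughout, $A$ is a nonzero separable C$^*$-algebra, tensor products are minimal, and inner products are linear in the second variable. Functionals and slice maps are extended to multipliers without change of notation. We write $(b\varphi)(a)=\varphi(ab)$, $(\varphi b)(a)=\varphi(ba)$ and $\omega_{x,y}(a)=(x|ay)$. The functionals $\varphi b$, with $\varphi$ a state and $b\in A$, span $A^*$ \cite[Appendix A]{MNW}.

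Let $\delta:A\to M(A\otimes A)$ be a nondegenerate coassociative $*$-homomorphism. The pair $(A,\delta)$ is a \emph{proper C$^*$-bialgebra with the cancellation property} if $\delta(A)(1\otimes A)$ and $(A\otimes1)\delta(A)$ are linearly dense subsets of $A\otimes A$. We assume this from now on. Put
\[
\varphi*a=(\id\otimes\varphi)\delta(a),\qquad a*\varphi=(\varphi\otimes\id)\delta(a),\qquad \varphi*\chi=(\varphi\otimes\chi)\circ\delta .
\]
The first two products lie in $A$. All three are associative, and
\[
(\varphi*\chi)(a)=\varphi(\chi*a)=\chi(a*\varphi).
\]
A weight $h$ is \emph{locally finite} if $\{a:h(a^*a)<\infty\}$ is dense. It is \emph{right invariant} if $h(\varphi*a)=\varphi(1)h(a)$ whenever $\varphi\in A^*_+$, $a\in A_+$ and $h(a)<\infty$. Left invariance refers to $a*\varphi$. A faithful, locally finite, lower semicontinuous weight is \emph{strictly faithful} if its normal extension to the von Neumann algebra of its GNS representation is faithful \cite[Appendix C]{MNW}.

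\begin{Def}[\cite{MNW}]\label{whopf}
$(A,\delta)$ is a \emph{weighted Hopf C$^*$-algebra} if there are a closed densely defined operator $\kappa$ on $A$ and a strictly faithful right invariant weight $h$ with the following properties.
\begin{enumerate}
\item $\kappa=R\circ\tau_{i/2}$, where $\tau$ is a pointwise norm continuous one parameter automorphism group and $R$ is an involutive antiautomorphism commuting with $\tau$.
\item $h\circ\tau_t=\lambda^th$ for some $\lambda>0$.
\item $h((\varphi*a^*)b)=h(a^*((\varphi\circ\kappa)*b))$ whenever $\varphi,\varphi\circ\kappa\in A^*$ and $h(a^*a),h(b^*b)<\infty$.
\end{enumerate}
\end{Def}

We replace these axioms by the next two conditions.

\begin{Def}
$(A,\delta)$ has \emph{faithful translations} if $\varphi*a\ne0$ and $a*\varphi\ne0$ for all nonzero $a\in A_+$ and all nonzero $\varphi\in A^*_+$.
\end{Def}

A state $\omega$ is \emph{idempotent} if $\omega*\omega=\omega$. As in \cite{KS}, we regard it as a compact quasi-subgroup. The sets $A*\omega$ and $\omega*A$ are then C$^*$-subalgebras of $A$ (Proposition \ref{exp}). They describe the two coset spaces, and $\omega$ is the base point of each.

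\begin{Def}\label{lc}
$(A,\delta)$ is \emph{locally classical} if there is an idempotent state $\omega$ such that each of $A*\omega$ and $\omega*A$ has a commutative closed two-sided ideal on which $\omega$ is nonzero.
\end{Def}

\begin{Thm}\label{main}
A locally classical proper C$^*$-bialgebra with the cancellation property is a weighted Hopf C$^*$-algebra if and only if it has faithful translations.
\end{Thm}

The structure and duality theorems of \cite{MNW} then give the following.

\begin{Cor}
Let $(A,\delta)$ be locally classical with faithful translations. Then it has a right Haar weight, unique up to a scalar, and this weight is KMS. It has a unique antipode, with its unitary antipode and scaling group, and a modular element affiliated with $A$. Its dual is a weighted Hopf C$^*$-algebra, and its second dual is isomorphic to $(A,\delta)$.
\end{Cor}

\begin{Rem}
We list some cases covered by Definition \ref{lc}.
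\begin{enumerate}
\item Let $A=C_0(S)$ have faithful translations. The sets $Sy$ and $yS$ are dense, and closed by properness. So $S$ is a group, and we take for $\omega$ the evaluation at the identity. Theorem \ref{main} is then Haar's theorem. The semigroup $\{0,1,2,\dots\}$ shows that faithfulness does not follow from the other assumptions.
\item Suppose that $A$ contains a projection $p\ne0$ with
\begin{equation}\label{gl}
\delta(p)(1\otimes p)=p\otimes p=\delta(p)(p\otimes1).
\end{equation}
Then both ideals may be taken to be $\mathbb Cp$ (Proposition \ref{glp}). This is the case of an isolated base point. It includes the compact and the discrete quantum groups.
\item Let a countable group $\Gamma$ act by automorphisms on a second countable locally compact group $L$. Let $A=C_0(L)\rtimes_r\Gamma$, with $\delta(fu_\gamma)=\delta_L(f)(u_\gamma\otimes u_\gamma)$. Take for $\omega$ the canonical expectation onto $C_0(L)$ followed by evaluation at the identity. Both coset algebras equal $C_0(L)$.
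\item The class is closed under tensor products. Thus $A$ need not have a nonzero projection or a faithful trace.
\end{enumerate}
\end{Rem}

\begin{Rem}\label{open}
The statement one would like is Theorem \ref{main} without the words ``locally classical''. We prove the ``only if'' part in that generality. The ``if'' part we can neither prove nor disprove. The restriction is a real one: the reduced C$^*$-algebra of a connected nonamenable group has no idempotent state.
\end{Rem}

Composing $\delta$ with the flip preserves all our assumptions and exchanges $\varphi*a$ with $a*\varphi$. Each statement below therefore has a \emph{mirror version}, which we use freely.

\section{Homogeneous spaces}\label{s3}

Let $\omega$ be an idempotent state. Put
\[
E(a)=a*\omega,\quad E'(a)=\omega*a,\qquad N=E(A),\quad N'=E'(A),\quad Z=N\cap N'.
\]
The arguments of this section go back to \cite{VD1,SS}; see also \cite{KKS}. We include them to make clear that no Haar weight is used.

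\begin{Lem}\label{vd}
If $\chi$ is a state with $\chi*\omega=\omega*\chi=\omega$, then $(\chi b)*\omega=\chi(b)\omega$ for all $b\in A$.
\end{Lem}

\begin{proof}
Let $x=\omega*a$ and $Y=\delta(x)-x\otimes1$. Since $\chi*x=x$, expanding the product gives $(\omega\otimes\chi)(Y^*Y)=0$. Hence $(\omega\otimes\chi)((c\otimes b)Y)=0$ for all $c\in A$. This means that
\[
\big(\omega\otimes((\chi b)*\omega)\big)\big((c\otimes1)\delta(a)\big)=\chi(b)\,(\omega\otimes\omega)\big((c\otimes1)\delta(a)\big).
\]
The cancellation property gives the result.
\end{proof}

\begin{Prop}\label{exp}\leavevmode
\begin{enumerate}
\item $E$ and $E'$ are commuting conditional expectations onto the C$^*$-algebras $N$ and $N'$. The algebra $Z$ contains an approximate identity of $A$.
\item $\omega$ is multiplicative on $N$ and on $N'$.
\item $\delta(N)(1\otimes A)$ is linearly dense in $N\otimes A$, and $\delta(N')(A\otimes1)$ is linearly dense in $A\otimes N'$.
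\item $\delta(Z)(N\otimes1)$ and $\delta(Z)(1\otimes N')$ are contained in $N\otimes N'$.
\end{enumerate}
\end{Prop}

\begin{proof}
The maps $E,E'$ are commuting, idempotent, completely positive contractions. For $x\in N'$, Lemma \ref{vd} with $\chi=\omega$ gives $\omega(bx)=\omega(b)\omega(x)$ and $(\omega b)*x=\omega(b)x$. By the second formula,
\[
(\id\otimes\omega)(Y\delta(x))=(\id\otimes\omega)(Y)\,x
\]
for $Y\in A\otimes A$, and by strict continuity for $Y\in M(A\otimes A)$. Taking $Y=\delta(a)$ we get $E'(ax)=E'(a)x$. Also, $EE'$ maps an approximate identity of $A$ to another one. With the mirror versions this proves Assertions 1 and 2.

We have $(E\otimes\id)\circ\delta=\delta\circ E$ and $(\id\otimes E')\circ\delta=\delta\circ E'$. Assertion 3 follows by applying $E\otimes\id$ and $\id\otimes E'$ to the cancellation property. The elements in Assertion 4 lie in $A\otimes A$ and are fixed by $E\otimes E'$.
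\end{proof}

\begin{Prop}\label{glp}
If a projection $p\neq0$ in $A$ satisfies \eqref{gl}, then $(A,\delta)$ is locally classical.
\end{Prop}

\begin{proof}
Take a state $\chi$ that is faithful on $pAp$ and has $\chi(p)=1$. Let $\omega$ be a weak$^*$ cluster point of the Ces\`aro means of its convolution powers. Then $\omega(p)=1$ and $\chi*\omega=\omega*\chi=\omega*\omega=\omega$. By \eqref{gl}, $p\in Z$. For $x\in N'$ put $c=(x-\omega(x))p$. Lemma \ref{vd} gives $\chi(c^*c)=0$, so $c=0$. Thus $\mathbb Cp$ is an ideal of $N'$, and likewise of $N$.
\end{proof}

\section{Haar measure near the base point}\label{s4}

From now on $(A,\delta)$ is locally classical and has faithful translations. Let $I=C_0(U)\subset N$ and $I'=C_0(U')\subset N'$ be the ideals of Definition \ref{lc}.

An irreducible representation of $N$ either vanishes on $I$ or is a character $x\in U$. So $I$ is central in $N$. Moreover, for $f\in I_+$ and $n\in N_+$, the inequality $f\le n$ can be checked at the points of $U$. We identify $x\in U$ with the state $x\circ E$ of $A$, and $y\in U'$ with $y\circ E'$. Then $\omega*x=x$ and $y*\omega=y$, and $\omega$ belongs to both $U$ and $U'$.

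Choose $e\in Z$ with $0\le e\le1$ and $\omega(e)=1$, and a strictly positive contraction $s$ of $Z\cap\ker\omega$. Put
\[
g=e^{1/2}(1-s)e^{1/2},\qquad g_n=(g-1+1/n)_+ .
\]
Then $0\le g\le1$, and $\omega|_Z$ is the only state of $Z$ with value $1$ at $g$.

\begin{Lem}\label{inv}
Let $\alpha,\beta$ be states with $\omega*\alpha=\alpha$, $\beta*\omega=\beta$ and $(\alpha*\beta)(g)=1$. Then $\alpha*\beta=\omega$, and each of $\alpha,\beta$ determines the other.
\end{Lem}

\begin{proof}
The state $\alpha*\beta$ factors through $EE'$ and agrees with $\omega$ on $Z$, so it equals $\omega$. Since $\omega$ is multiplicative on $N$, the Schwarz inequality gives
\[
(\alpha\otimes\beta)(\delta(n)(1\otimes b))=\omega(n)\beta(b),\qquad n\in N,\ b\in A.
\]
By Proposition \ref{exp}(3), $\beta$ determines $\alpha|_N$, and hence $\alpha$. The converse is the mirror version.
\end{proof}

\begin{Lem}\label{graph}
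There are open neighbourhoods $U_0\subset U$ and $U_0'\subset U'$ of $\omega$ and a homeomorphism $x\mapsto\check x$ of $U_0$ onto $U_0'$, with $x*\check x=\omega$, such that the following statement and its mirror version hold.

Let $C\subset U_0$ be compact and let $O\subset U\times U'$ be an open set containing $\{(x,\check x):x\in C\}$. Then, for all large $n$, we have $g_n*x\in I'$ for every $x\in C$, and the function $(x,y)\mapsto(x*y)(g_n)$ on $C\times U'$ has compact support contained in $O$.
\end{Lem}

\begin{proof}
By Lemma \ref{inv} with $\beta=\omega$, the only state of $N$ with value $1$ at $g$ is $\omega$. It does not vanish on $I$. So the image of $g$ in $N/I$ has norm less than $1$, and the same holds in $N'/I'$. Fix $t<1$ larger than both norms.

By Proposition \ref{exp}(4), for $x\in U$ the map $z\mapsto z*x$ is a $*$-homomorphism $Z\to N'$, and $z*x$ is norm continuous in $x$. This homomorphism is injective because translations are faithful. The set
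\[
U_1=\{x\in U:\norm{g*x+I'}<t\}
\]
is an open neighbourhood of $\omega$. For $x\in U_1$, the element $(g*x-t)_+$ lies in $C_0(U')$ and has norm $1-t$. So there is $\check x\in U'$ with $(x*\check x)(g)=1$. By Lemma \ref{inv} it is unique, and $x*\check x=\omega$.

Let $C\subset U_1$ be compact and $1-1/n>t$. Then $g_n*x=(g*x-1+1/n)_+\in I'$ for $x\in C$. The sets
\[
\{(x,y)\in C\times U':(x*y)(g)\ge1-1/n\}
\]
are compact, and they decrease to the graph of $x\mapsto\check x$ over $C$. Hence this map is continuous, and these sets eventually lie in $O$.

The mirror argument gives a neighbourhood $U_1'$ and a continuous map $U'_1\ni y\mapsto\hat y\in U$ with $\hat y*y=\omega$. Put $U_0=\{x\in U_1:\check x\in U_1'\}$ and $U_0'=\{y\in U_1':\hat y\in U_1\}$. By Lemma \ref{inv} the two maps are mutually inverse on these sets.
\end{proof}

We transport functions by this homeomorphism. For $u\in C_c(U_0)$ and $v\in C_c(U_0')$ we put $\check u(\check x)=u(x)$ and $\check v(x)=v(\check x)$, extended by zero.

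\begin{Prop}\label{meas}
There is a Radon measure $m$ on $U_0$, with full support, such that
\begin{equation}\label{sub}
f\le\chi*f'\quad\Longrightarrow\quad m(f)\le\chi(1)\,m(f')
\end{equation}
for all $f,f'\in C_c(U_0)_+$ and $\chi\in A^*_+$.
\end{Prop}

\begin{proof}
For $f\in C_c(U_0)_+$ and nonzero $a\in N_+$ put
\[
(f:a)=\inf\{\varphi(1):\varphi\in A^*_+,\ f\le\varphi*a\}.
\]
If $\varphi$ is a faithful state, then $x(\varphi*a)=\varphi(a*x)>0$ for all $x\in U$. So $(f:a)$ is finite. It is at least $\norm f/\norm a$, it is monotone and sublinear in $f$, and $(f:a)\le\chi(1)(f':a)$ whenever $f\le\chi*f'$.

Fix a nonzero $f_0\in C_c(U_0)_+$. For $f\ne0$ the ratio $(f:g_n)/(f_0:g_n)$ lies between $1/(f_0:f)$ and $(f:f_0)$. Let $m(f)$ be its limit along a fixed free ultrafilter. Then $m$ is monotone, sublinear and strictly positive, and it satisfies \eqref{sub}. It remains to prove additivity.

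Let $f_1,f_2\in C_c(U_0)_+$ and $\varepsilon>0$. Take $u\in C_c(U_0)_+$ equal to $1$ on the support of $f_1+f_2$. Put $f=f_1+f_2+\varepsilon u$ and $q_i=f_i/f\in C_c(U_0)$, and let $C$ be the support of $f$. By Lemma \ref{graph}, for large $n$ we have $|q_i(x)-\check q_i(y)|<\varepsilon$ whenever $x\in C$ and $(x*y)(g_n)\ne0$.

Suppose that $f\le\varphi*g_n$. The restriction of $\varphi$ to $I'$ is a measure on $U'$ of mass at most $\varphi(1)$. Since $g_n*x\in I'$ for $x\in C$, we have
\[
f_i(x)\le q_i(x)\int_{U'}(x*y)(g_n)\,d\varphi(y)\le x(\varphi_i*g_n),
\quad\text{where}\quad
\varphi_i=\int_{U'}(\check q_i(y)+\varepsilon)\,y\,d\varphi(y).
\]
So $f_i\le\varphi_i*g_n$, while $\varphi_1(1)+\varphi_2(1)\le(1+2\varepsilon)\varphi(1)$. Therefore
\[
m(f_1)+m(f_2)\le(1+2\varepsilon)\big(m(f_1+f_2)+\varepsilon m(u)\big).
\]
Now let $\varepsilon\to0$.
\end{proof}

Let $m'$ be the measure on $U_0'$ given by the mirror version. For $u\in C_c(U_0)$ and $v\in C_c(U_0')$ define $um,vm'\in A^*$ by
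\[
(um)(a)=m(uE(a)),\qquad (vm')(a)=m'(vE'(a)).
\]
These functionals are positive when $u$ and $v$ are.

\begin{Prop}\label{pair}
After multiplying $m'$ by a positive constant, we have $m'(\check u)=m(u)$ and
\begin{equation}\label{P}
(um*\chi)(\check v)=(\chi*vm')(\check u)
\end{equation}
for all $u\in C_c(U_0)$, $v\in C_c(U_0')$ and $\chi\in A^*$.
\end{Prop}

\begin{proof}
We first show that, in norm,
\begin{equation}\label{ai}
\frac{g_n*um}{m(g_n)}\longrightarrow\check u,\qquad \frac{vm'*g_n}{m'(g_n)}\longrightarrow\check v .
\end{equation}
Let $C'\subset U_0'$ be a compact neighbourhood of $\omega$ and of the support of $\check u$. By Lemma \ref{graph}, for large $n$ the element $g_n*um$ lies in $I'$ and vanishes off $C'$. Its value at $y\in C'$ is $m(u\cdot(y*g_n))$.

By the mirror version, for large $n$ and all $y\in C'$ we have $y*g_n\in C_c(U_0)$, and $|u-\check u(y)|<\varepsilon$ on the support of this function. In particular $g_n=\omega*g_n\in C_c(U_0)$. Writing $y=\check x$, we have $x*(y*g_n)=g_n$. Two applications of \eqref{sub} give $m(y*g_n)=m(g_n)$. Hence
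\[
|m(u\cdot(y*g_n))-\check u(y)m(g_n)|\le\varepsilon\, m(g_n).
\]
This proves the first limit in \eqref{ai}. The second is its mirror version.

By \eqref{ai}, the number $(um*vm')(g_n)$ divided by $m(g_n)$ tends to $m'(v\check u)$. Divided by $m'(g_n)$, it tends to $m(u\check v)$. Taking $v=\check u$ positive and nonzero, we see that $m(g_n)/m'(g_n)$ has a finite nonzero limit. Rescale $m'$ so that this limit is $1$. Then $m'(v\check u)=m(u\check v)$ for all $u,v$, which gives the first assertion. Computing $\lim\,(um*\chi*vm')(g_n)/m(g_n)$ in the same two ways gives \eqref{P}.
\end{proof}

\section{Admissible weights}\label{s5}

\begin{Def}
A weight $\psi$ is \emph{right admissible} if $\psi=\sum_{j=1}^\infty\lambda_j$, where $\lambda_j\in A^*_+$ and $\omega*\lambda_j=\lambda_j$, and if
\[
\psi(\chi*f)=\chi(1)\,m(f),\qquad f\in C_c(U_0)_+,\ \chi\in A^*_+ .
\]
\emph{Left admissible} weights are defined by the mirror conditions, with $m'$ in place of $m$.
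\end{Def}

If $\psi$ is right admissible and $\chi$ is a state, then $\psi*\chi=\sum_j\lambda_j*\chi$ is right admissible. We shall obtain invariance by showing that these weights all agree on a large set. First we must show that one exists.

Let $\mathcal C\subset N'_+$ be the cone of finite sums of elements $v*\chi$, where $v\in C_c(U_0')_+$ and $\chi\in A^*_+$.

\begin{Lem}\label{cone}
$\mathcal C$ is dense in $N'_+$ and contains a strictly positive element of $A$.
\end{Lem}

\begin{proof}
Let $v\ne0$ and let $\chi$ be a faithful state. Then $s=v*\chi$ is strictly positive, because $\varphi(s)=\chi(\varphi*v)>0$ for every state $\varphi$. For $f\in N'_+$ and $b_n=(s+1/n)^{-1/2}f^{1/2}\in N'$ we have $b_n^*sb_n\to f$. So it suffices to prove that $b^*(v*\chi)b\in\overline{\mathcal C}$ for all $b\in N'$ and all generators $v*\chi$ of $\mathcal C$.

By norm approximation we may assume that $\chi=\chi_0(c^*\cdot c)$, with $\chi_0\geq 0$ and $c\in A$. Then
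\[
b^*(v*\chi)b=(\chi_0\otimes\id)\big((c\otimes b)^*\delta(v)(c\otimes b)\big).
\]
By Proposition \ref{exp}(3) we may approximate $c\otimes b$ by $\sum_i\delta(n_i)(a_i\otimes1)$, with $n_i\in N'$. This leads to the element
\[
\sum_{i,j}(\chi_0\otimes\id)\big((a_i^*\otimes1)\,\delta(n_i^*vn_j)\,(a_j\otimes1)\big).
\]
Here $n_i^*vn_j$ is the function $y\mapsto\overline{y(n_i)}\,y(n_j)\,v(y)$ on $U_0'$. Write $v=\sum_lv_l$, where the $v_l\ge0$ have small supports, and pick $y_l$ in the support of $v_l$. The displayed element is then as close as we wish to
\[
\sum_l v_l*\chi_0(c_l^*\cdot c_l)\in\mathcal C,\qquad\text{where } c_l=\sum_jy_l(n_j)a_j .\qedhere
\]
\end{proof}

\begin{Prop}
Right admissible weights and left admissible weights exist.
\end{Prop}

\begin{proof}
Let $s$ be a strictly positive contraction in $A$. We construct $w_n\in\mathcal C$ such that $r_n=1-w_1-\dots-w_n$ is positive and invertible and $\norm{sr_ns}<2/n$.

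Given $r=r_{n-1}$, with $r_0=1$, choose $e\in N'$ with $0\le e\le1$ and
\[
\norm{sr^{1/2}(1-e)r^{1/2}s}<1/n.
\]
Put $w=(1-1/n)r^{1/2}er^{1/2}\in N'_+$. Then $r-w\ge r/n$ and $\norm{s(r-w)s}<2/n$. By Lemma \ref{cone} we may take for $w_n$ an element of $\mathcal C$ close enough to $w$.

The $r_n$ are contractions and the functionals $\varphi(s\cdot s)$ are dense in $A^*$. Hence $\sum_n\varphi(w_n)=\varphi(1)$ for all $\varphi\in A^*$. Write this series as $\sum_j\check u_j*\chi_j$, with $u_j\in C_c(U_0)_+$ and $\chi_j\in A^*_+$, and put
\[
\psi=\sum_ju_jm*\chi_j .
\]
Each term is unchanged by convolution with $\omega$ on the left. For $f\in C_c(U_0)_+$ and $\chi\in A^*_+$, formula \eqref{P} gives
\[
\psi(\chi*f)=\sum_j(u_jm*\chi_j*\chi)(f)=\sum_j(\chi*\check fm')(\check u_j*\chi_j)=(\chi*\check fm')(1)=\chi(1)m(f).
\]
So $\psi$ is right admissible. The mirror construction gives a left admissible weight.
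\end{proof}

\section{Construction of the Haar weights}\label{s6}

For $w\in A$ let $\norm w_r$ be the supremum of $\psi(w^*w)^{1/2}$ over all right admissible $\psi$. Put $\Lid=\{w:\norm w_r<\infty\}$. This is a left ideal containing $C_c(U_0)$. Let $\varphi$ be a state, $w\in\Lid$, and $Y\in A\otimes A$ or $Y=1$. The Kadison inequality and the admissibility of $\psi*\varphi$ give
\begin{equation}\label{kad}
\norm{(\id\otimes\varphi)(Y\delta(w))}_r\le\norm Y\,\norm w_r .
\end{equation}
In particular $\norm{\varphi*w}_r\le4\norm\varphi\norm w_r$ for every $\varphi\in A^*$. Evaluating at states, we also get
\begin{equation}\label{bd}
(w^*w)*\lambda\le\norm w_r^2\,1
\end{equation}
for every positive functional $\lambda$ dominated by a right admissible weight.

Put
\[
\mathcal R=\operatorname{span}\{\varphi*f:\varphi\in A^*,\ f\in C_c(U_0)\},\qquad \Did=\operatorname{span}A\mathcal R .
\]
The space $\mathcal R$ is self-adjoint. By the mirror version of Lemma \ref{cone} it contains a strictly positive element. So $\Did\subset\Lid$ are dense left ideals. We write $\norm\cdot_l$ and $\Lid'$ for the mirror versions of $\norm\cdot_r$ and $\Lid$.

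Let $\mathcal X$ be the space of those $x\in\Lid$ such that, for each $r\in\mathcal R$, the number $\psi(rx)$ is the same for all right admissible $\psi$.

\begin{Lem}\label{fub}
Let $b\in A$, $v\in C_c(U_0')_+$ and $\nu=b(vm')$. Let $w=w_1^*w_2$, where $w_1\in\Lid'$ and $w_2\in\Lid$. Then $\nu*w\in\mathcal X$.
\end{Lem}

\begin{proof}
It suffices to consider $r=\varphi*f$, with $\varphi$ a state and $f\in C_c(U_0)_+$. Fix a left admissible weight $k$, and let $\psi$ be any right admissible weight. Denote their partial sums by $k_j$ and $\psi_i$. With $u=bv$ and $\delta^{(2)}=(\delta\otimes\id)\circ\delta$, put
\[
\Xi_{ij}=(\psi_i\otimes\varphi\otimes k_j)\big((\delta(f)\otimes1)\,\delta^{(2)}(w)\,(1\otimes\delta(u))\big).
\]
We compute the two iterated limits.

Define $T_j(a)=k_j*(av)$. Since $k_j*\omega=k_j$ and $v$ is central in $N'$,
\[
T_j(a)=k_j*(E'(a)v)=k_j*(v^{1/2}av^{1/2}).
\]
So $T_j$ is completely positive. By admissibility, $\norm{T_j}\le m'(v)$ and $\chi(T_j(a))\to\chi(1)(vm')(a)$ for all $\chi\in A^*$. Thus, for $Y\in A\otimes A$, the elements $(\id\otimes T_j)(Y)$ converge to $(\id\otimes vm')(Y)\otimes1$ on every functional in $(A\otimes A)^*$. Taking $Y=\delta(w)(1\otimes b)$, we obtain
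\[
\lim_j\Xi_{ij}=\psi_i\big((\varphi*f)(\nu*w)\big).
\]
The same argument applies to the maps $a\mapsto(fa)*\psi_i$ and to $Y=(f_1\otimes1)\delta(w)$, where $f_1\in C_c(U_0)$ and $ff_1=f$. It gives
\[
\lim_i\Xi_{ij}=k_j\big((w*fm)(u*\varphi)\big).
\]

The last limit is uniform in $j$. Indeed, let $i'>i$ and $\lambda=\psi_{i'}-\psi_i$. The Schwarz inequality for $\lambda\otimes\varphi\otimes k_j$, followed by \eqref{bd} and its mirror version, yields
\begin{align*}
|\Xi_{i'j}-\Xi_{ij}|^2
&\le(\lambda*\varphi)\big(f\,(k_j*(w_1^*w_1))\,f\big)\cdot(\varphi*k_j)\big(u^*((w_2^*w_2)*\lambda)u\big)\\
&\le\norm{w_1}_l^2\,\norm{w_2}_r^2\,\norm u_l^2\;\lambda(\varphi*f^2).
\end{align*}
The last factor is bounded by a tail of the convergent series $\psi(\varphi*f^2)$.

So the iterated limits agree:
\[
\psi\big((\varphi*f)(\nu*w)\big)=\lim_jk_j\big((w*fm)(u*\varphi)\big).
\]
The right hand side does not involve $\psi$.
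\end{proof}

\begin{Prop}\label{uniq}
For $d\in\Did$, the number $\psi(d^*d)$ is the same for all right admissible weights $\psi$.
\end{Prop}

\begin{proof}
By Lemma \ref{tail}(1), $\mathcal X$ contains the norm limit of any $\norm\cdot_r$-bounded convergent sequence in $\mathcal X$. Let $w\in\Lid$. Since $\Lid'$ is dense, there are contractions $e_n\in\Lid'$ with $e_n^*w\to w$. Lemma \ref{fub} therefore gives $\nu*w\in\mathcal X$ for every $\nu=b(vm')$. Replacing $w$ by $\chi*w$, we get $(\nu*\chi)*w\in\mathcal X$ for all $\chi\in A^*$.

The functionals $\nu*\chi$ separate the points of $A$. To see this, suppose that they all vanish at $a$, and fix $v\ne0$. Then $(vm'\otimes\id)(\delta(a)(b\otimes1))=0$ for all $b$. Hence $(vm'\otimes\id)(\delta(a)Y)=0$ for all $Y\in A\otimes A$. Taking $Y=\delta(a^*)(1\otimes c)$, we find $(aa^*)*vm'=0$. Since translations are faithful, $a=0$.

So these functionals span a weak$^*$ dense subspace of $A^*$. By Lemma \ref{tail}(2), $\varphi*w\in\mathcal X$ for all $\varphi\in A^*$ and $w\in\Lid$.

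Next let $\varphi$ be a state and $a,b\in A$. Then
\[
a\,((\varphi b)*w)=(\id\otimes\varphi)((a\otimes b)\delta(w)).
\]
By the cancellation property, $a\otimes b$ is a limit of sums $\sum_i(1\otimes b_i)\delta(a_i)$. So the displayed element is a norm limit of elements $\sum_i(\varphi b_i)*(a_iw)\in\mathcal X$. These are $\norm\cdot_r$-bounded by \eqref{kad}. It follows that $\Did\subset\mathcal X$. Finally, $d^*d$ is a sum of products $rx$ with $r\in\mathcal R$ and $x\in\Did$.
\end{proof}

\begin{Thm}\label{haar}
There is a faithful, locally finite, lower semicontinuous right invariant weight $h$ on $A$. Wherever it is finite, it agrees with every right admissible weight.
\end{Thm}

\begin{proof}
Fix a right admissible $\psi$. Let $\mathcal F$, $h$ and $\overline\Did$ be associated with $\psi$ and $\Did$ as in Lemma \ref{clos}. By that lemma and Proposition \ref{uniq}, $h$ is a locally finite lower semicontinuous weight, and the last assertion holds.

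We claim that $\varphi*d\in\overline\Did$ for $\varphi\in A^*$ and $d\in\Did$. It suffices to consider
\[
(\varphi b)*(ar)=(\id\otimes\varphi)\big((1\otimes b)\delta(a)\,\delta(r)\big),
\]
where $\varphi$ is a state and $r\in\mathcal R$. Approximate $(1\otimes b)\delta(a)\in A\otimes A$ by sums $\sum_ia_i\otimes b_i$. The elements $\sum_ia_i((\varphi b_i)*r)\in\Did$ then converge to $(\varphi b)*(ar)$ in norm and, by \eqref{kad}, in $\norm\cdot_r$. This proves the claim.

Let $\chi$ be a state with GNS vector $\zeta$. Put $\chi_l=\omega_{e_l,\zeta}$, where $(e_l)$ is an orthonormal basis of the GNS space. Then $\chi*(d^*d)=\sum_l(\chi_l*d)^*(\chi_l*d)$, the series converging on every positive functional. For $\lambda\in\mathcal F$ and $d\in\Did$, the claim and Proposition \ref{uniq} give
\[
(\lambda*\chi)(d^*d)\le\sum_l\psi\big((\chi_l*d)^*(\chi_l*d)\big)=(\psi*\chi)(d^*d)=\psi(d^*d).
\]
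So $\lambda*\chi\in\mathcal F$, and therefore $h(\chi*a)\le h(a)$ for all $a\in A_+$. If $h(a)<\infty$, both sides are finite, and
\[
h(\chi*a)=\psi(\chi*a)=(\psi*\chi)(a)=h(a).
\]
Thus $h$ is right invariant.

Suppose that $h(a)=0$, and take a nonzero $\lambda\in\mathcal F$. Then $\chi(a*\lambda)=\lambda(\chi*a)=0$ for all states $\chi$. So $a*\lambda=0$, and $a=0$.
\end{proof}

We denote by $h'$ the left invariant weight given by the mirror version.

\section{Strict faithfulness and the antipode}\label{s7}

Let $(\Hil,\pi,\eta)$ be the GNS triple of $h$. Call $x\in\Hil$ \emph{right bounded} if $\norm{\pi(a)x}\le C\norm{\eta(a)}$ for some $C$ and all $a$ in the domain of $\eta$. In the terminology of \cite[Section 1]{KV1}, $h$ is \emph{approximately KMS} if such vectors are dense. This is equivalent to faithfulness of its normal extension.

\begin{Prop}\label{kms}
The weights $h$ and $h'$ are approximately KMS.
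\end{Prop}

\begin{proof}
Let $P\in A^{**}$ be the supremum of the supports of the positive functionals $\lambda\le h$, and let $z\in A^{**}$ be the central support of $\pi$. Up to scalars, these $\lambda$ are exactly the functionals $\omega_{x,x}\circ\pi$ with $x$ right bounded. The right bounded vectors form a $\pi(A)'$-invariant subspace. Hence $P\le z$, and $h$ is approximately KMS if and only if $P=z$. Define $(\Hil',\pi',\eta')$, $P'$ and $z'$ in the same way for $h'$. We shall show that $z'\le P$. With the mirror inequality $z\le P'$, this gives $P=z=P'=z'$.

For $x,\xi\in\Hil'$ there is $b(x,\xi)\in A$, depending continuously on $x$ and $\xi$, such that
\[
\varphi\big(b(x,\eta'(a))\big)=(x\,|\,\eta'(a*\varphi)),\qquad \varphi\in A^*.
\]
For $x$ in the range of $\eta'$ this is the mirror version of Lemma \ref{tail}(2). The general case follows from $\norm{\eta'(a*\varphi)}\le4\norm\varphi\norm{\eta'(a)}$.

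Let $\lambda\le h$ be a nonzero positive functional with GNS triple $(\K,\pi_\lambda,\zeta)$, and let $(e_l)$ be an orthonormal basis of $\K$. Put $\Pi=(\pi_\lambda\otimes\pi')\circ\delta$. We use the usual operator
\[
V(y\otimes\eta'(a))=\sum_le_l\otimes\eta'(a*\omega_{e_l,y})
\]
on $\K\otimes\Hil'$. By Dini's theorem, the series
\[
(ca)*\omega_{y',y}=\sum_l(c*\omega_{y',e_l})(a*\omega_{e_l,y})
\]
converges in norm. Taking $c=a^*$ and using left invariance and polarization, we see that $V$ is an isometry. Taking $c$ arbitrary and using closedness of $\eta'$, we get $V(1\otimes\pi'(c))=\Pi(c)V$. This relation extends to $c\in A^{**}$. Moreover,
\begin{equation}\label{coef}
(y'\otimes x\,|\,V(y\otimes\xi))=(y'\,|\,\pi_\lambda(b(x,\xi))y).
\end{equation}

The vector $\zeta\otimes x$ defines, in the representation $\Pi$, the functional $\lambda*\omega_{x,x}$. By right invariance this functional is dominated by $\norm x^2h$. Hence $\Pi(1-P)(\zeta\otimes x)=0$.

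Now let $\xi\in\pi'(1-P)\Hil'$. Then $V(y\otimes\xi)$ is orthogonal to $\zeta\otimes x$ for all $x$ and $y$. By \eqref{coef}, $\lambda(b(x,\xi)b(x,\xi)^*)=0$. This holds for every $\lambda\le h$, and $h$ is faithful on $A$. So $b(x,\xi)=0$ for all $x$. By \eqref{coef} again, $V(y\otimes\xi)=0$, and thus $\xi=0$. Therefore $\pi'(1-P)=0$, that is, $z'\le P$.
\end{proof}

We recall the result of Kustermans and Vaes in the form needed here.

\begin{Thm}[{\cite[Definition 4.1 and Sections 5--7]{KV1}}]\label{kv}
Let $\delta:A\to M(A\otimes A)$ be a nondegenerate coassociative $*$-homomorphism such that $A^**A$ and $A*A^*$ are linearly dense subsets of $A$. Let $h$ and $h'$ be faithful, locally finite, lower semicontinuous, approximately KMS weights, which are right and left invariant respectively.

Then there is an operator $\kappa=R\circ\tau_{i/2}$ satisfying Conditions 1 and 2 of Definition \ref{whopf}. Moreover,
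\[
\kappa\big((h\otimes\id)((a^*\otimes1)\delta(b))\big)=(h\otimes\id)(\delta(a^*)(b\otimes1))
\]
whenever $h(a^*a),h(b^*b)<\infty$.
\end{Thm}

The parameter of $\tau$ has the opposite sign in \cite{KV1}.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that translations are faithful. Properness and cancellation give the density conditions of Theorem \ref{kv}. Theorem \ref{haar} and Proposition \ref{kms} give the two weights, and show that $h$ is strictly faithful. Applying $\varphi$ to the formula in Theorem \ref{kv}, we obtain Condition 3 of Definition \ref{whopf}. So $(A,\delta)$ is a weighted Hopf C$^*$-algebra.

Conversely, let $(A,\delta)$ be any weighted Hopf C$^*$-algebra. By \cite{MNW}, the weak closure of $A$ in the GNS representation is a von Neumann algebraic quantum group, and $\delta(a)=W(a\otimes1)W^*$ for a unitary $W\in M(\K(\Hil)\otimes A)$. By the strengthened invariance theorem of \cite[Proposition 3.1]{KV2}, we have $h(\chi*a)=h(a)$ for all normal states $\chi$ and all $a\in A_+$, whether or not $h(a)$ is finite.

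Suppose that $\varphi*a=0$, where $\varphi$ is a state and $a\ge0$. If $\chi$ is a normal state, the formula for $\delta$ shows that $\chi*\varphi$ is normal as well. Hence $h(a)=h((\chi*\varphi)*a)=0$, and $a=0$. The statement for $a*\varphi$ follows by applying $R$.
\end{proof}

\appendix
\section{Weights on C$^*$-algebras}

Let $\psi=\sum_j\lambda_j$ be a countable sum of positive functionals. Denote its partial sums by $\psi_i$ and its GNS map by $\eta$.

\begin{Lem}\label{tail}
Let $\psi(r^*r)<\infty$.
\begin{enumerate}
\item If $x_n\to x$ in norm and $\psi(x_n^*x_n)\le C$, then $\psi(x^*x)\le C$ and $\psi(r^*x_n)\to\psi(r^*x)$.
\item If $\varphi\mapsto\eta(\varphi*w)$ is defined and bounded on $A^*$, then $\varphi\mapsto\psi(r^*(\varphi*w))$ is the evaluation at an element of $A$.
\end{enumerate}
\end{Lem}

\begin{proof}
We have
\[
|\psi(r^*x)-\psi_i(r^*x)|^2\le\psi(x^*x)\sum_{j>i}\lambda_j(r^*r).
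\]
So $\psi_i(r^*x)\to\psi(r^*x)$ uniformly on $\{x:\psi(x^*x)\le C\}$. Together with lower semicontinuity this gives Assertion 1. It also shows that the elements $w*(\psi_ir^*)\in A$ converge in norm, which gives Assertion 2.
\end{proof}

The next lemma is a variant of the bicommutant theorem for GNS maps in \cite[Appendix B]{MNW}, and its proof uses the same projection.

\begin{Lem}\label{clos}
Let $\Did$ be a dense left ideal contained in the domain of $\eta$. Let $\overline\Did$ be the set of norm limits of sequences $d_n\in\Did$ for which $\eta(d_n)$ converges. Put
\[
\mathcal F=\{\lambda\in A^*_+:\lambda(d^*d)\le\psi(d^*d)\text{ for all }d\in\Did\},\qquad h=\sup\mathcal F .
\]
Then $h$ is a lower semicontinuous weight, and $h(a^*a)<\infty$ if and only if $a\in\overline\Did$. If $\psi'$ is a lower semicontinuous weight with $\psi'(d^*d)=\psi(d^*d)$ for all $d\in\Did$, then $h=\psi'$ wherever $h$ is finite.
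\end{Lem}

\begin{proof}
Let $a=\lim d_n\in\overline\Did$, with $\eta(d_n)$ convergent. Then $h(a^*a)\le\lim\norm{\eta(d_n)}^2$. By lower semicontinuity $\psi'((a-d_n)^*(a-d_n))\to0$, so this limit equals $\psi'(a^*a)$. In particular it equals $\psi(a^*a)$. Since $\psi_i\in\mathcal F$, we have $h\ge\psi$. Hence $h(a^*a)=\psi'(a^*a)<\infty$.

Conversely, suppose that $h(a^*a)<\infty$. Let $\Hil_0$ be the closure of $\eta(\Did)$. Call $(T,x)$ a \emph{pair} if $T$ is a bounded operator from $\Hil_0$ to the space of a nondegenerate representation of $A$, and $T\eta(d)=dx$ for all $d\in\Did$. Then $T$ is an intertwiner, and $x$ lies in the closure of its range.

For such a pair put $S_\varepsilon=(T^*T+\varepsilon)^{-1}T^*$. We have $\norm{dS_\varepsilon x}=\norm{S_\varepsilon T\eta(d)}\le\norm{\eta(d)}$. So the vector functional of $S_\varepsilon x$ belongs to $\mathcal F$, and $\norm{aS_\varepsilon x}^2\le h(a^*a)$. Since $TS_\varepsilon x\to x$ as $\varepsilon\to0$,
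\[
|(y|ax)|=\lim_{\varepsilon\to0}|(T^*y\,|\,aS_\varepsilon x)|\le\norm{T^*y}\,h(a^*a)^{1/2}.
\]
Finite direct sums of pairs are pairs. By the Riesz theorem there is therefore a single $\xi\in\Hil_0$ with $T\xi=ax$ for all pairs $(T,x)$.

Now let $\varphi\in A^*$ and $\xi'\in\Hil_0$ satisfy $\varphi(d)=(\xi'|\eta(d))$ on $\Did$. Write $\varphi=\omega_{\zeta',\zeta}$ in a nondegenerate representation on $\K$. Let $Q$ be the projection of $\Hil_0\oplus\K$ onto the orthogonal complement of $\{(\eta(d),d\zeta):d\in\Did\}$. It commutes with $A$, so $T=Q(\cdot,0)$ and $x=-Q(0,\zeta)$ form a pair. Hence $Q(\xi,a\zeta)=0$. The vector $(\xi',-\zeta')$ lies in the range of $Q$, and so $\varphi(a)=(\xi'|\xi)$. By the Hahn--Banach theorem, $(a,\xi)$ lies in the norm closure of the graph of $\eta|_\Did$. That is, $a\in\overline\Did$.

Finally, $h$ is lower semicontinuous, monotone and sublinear, and it agrees with $\psi$ wherever it is finite. So it is additive.
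\end{proof}

\begin{thebibliography}{99}
\bibitem{DJM} K. De Commer, G. Janssens and W. Malfait, \emph{Haar measure for totally positive split real semisimple quantum groups of classical type}, arXiv:2610.13213.
\bibitem{ER} E. G. Effros and Z.-J. Ruan, \emph{Discrete quantum groups I. The Haar measure}, Internat. J. Math. \textbf{5} (1994), 681--723.
\bibitem{KKS} P. Kasprzak, F. Khosravi and P. M. So{\l}tan, \emph{Kawada--It\^o--Kelley theorem for quantum semigroups}, arXiv:1905.11726.
\bibitem{KS} P. Kasprzak and P. M. So{\l}tan, \emph{The lattice of idempotent states on a locally compact quantum group}, arXiv:1802.03953.
\bibitem{KV1} J. Kustermans and S. Vaes, \emph{Locally compact quantum groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{33} (2000), 837--934.
\bibitem{KV2} J. Kustermans and S. Vaes, \emph{Locally compact quantum groups in the von Neumann algebraic setting}, Math. Scand. \textbf{92} (2003), 68--92.
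\bibitem{MNW} T. Masuda, Y. Nakagami and S. L. Woronowicz, \emph{A C$^*$-algebraic framework for quantum groups}, Internat. J. Math. \textbf{14} (2003), 903--1001; arXiv:math/0309338.
\bibitem{SS} P. Salmi and A. Skalski, \emph{Idempotent states on locally compact quantum groups}, arXiv:1102.2051.
\bibitem{Sp} R. Spector, \emph{Mesures invariantes sur les hypergroupes}, Trans. Amer. Math. Soc. \textbf{239} (1978), 147--165.
\bibitem{VD1} A. Van Daele, \emph{The Haar measure on a compact quantum group}, Proc. Amer. Math. Soc. \textbf{123} (1995), 3125--3128.
\bibitem{VD2} A. Van Daele, \emph{Discrete quantum groups}, J. Algebra \textbf{180} (1996), 431--444.
\bibitem{VD3} A. Van Daele, \emph{Quasi-discrete locally compact quantum groups}, arXiv:math/0408208.
\bibitem{VD4} A. Van Daele, \emph{The Haar measure on some locally compact quantum groups}, arXiv:math/0109004.
\bibitem{VD5} A. Van Daele, \emph{Locally compact quantum groups. A von Neumann algebra approach}, SIGMA \textbf{10} (2014), 082.
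\bibitem{Weil} A. Weil, \emph{L'int\'egration dans les groupes topologiques et ses applications}, Hermann, Paris, 1940.
\bibitem{W} S. L. Woronowicz, \emph{Compact quantum groups}, in: Sym\'etries quantiques (Les Houches, 1995), North-Holland, 1998, 845--884.
\end{thebibliography}
\end{document}
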